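\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Sm}{\mathscr S}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}
\title[Elements with small right Engel sinks]{Compact groups generated by elements with small right Engel sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a group $G$ is a right Engel sink of $g\in G$ if, for each $x\in G$, the sequence $[g,x],[[g,x],x],\dots$ eventually stays in this subset. We prove that a compact group generated, as an abstract group, by elements having right Engel sinks of cardinality less than $2^{\aleph_0}$ is finite-by-(locally nilpotent). Khukhro and Shumyatsky obtained this conclusion assuming that all elements have countable right Engel sinks. Our theorem comes from a characterization of the individual elements with such small sinks in an arbitrary compact group. These elements form a subgroup, and each of them has a countable right Engel sink and a finite left Engel sink. We also prove that if all simple commutators of some fixed weight have small right Engel sinks, then the group has an open locally nilpotent subgroup.
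\end{abstract}
\maketitle

\section{Introduction}

Commutators in this paper are left-normed, and we write $[a,{}_0b]=a$ and $[a,{}_{k+1}b]=[[a,{}_kb],b]$. An element $g$ of a group $G$ is right Engel if for each $x\in G$ some $[g,{}_kx]$ is trivial, and left Engel if for each $x\in G$ some $[x,{}_kg]$ is trivial. An Engel group is a group consisting of right Engel elements. Such a group is locally nilpotent if it is profinite, by a theorem of Wilson and Zelmanov \cite{wz}, and more generally if it is compact, by a theorem of Medvedev \cite{med}. (All compact groups are assumed to be Hausdorff.)

Khukhro and Shumyatsky introduced the following way of measuring how far an element is from being Engel.

\begin{definition*}
Let $g$ be an element of a group $G$. A subset of $G$ is a \emph{right Engel sink} of $g$ if, for each $x\in G$, it contains $[g,{}_kx]$ for all but finitely many $k$. A \emph{left Engel sink} is defined in the same way using $[x,{}_kg]$. We call a sink \emph{small} if its cardinality is less than $2^{\aleph_0}$, and we denote by $\Sm(G)$ the set of elements of $G$ having a small right Engel sink.
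\end{definition*}

They treated compact groups all of whose elements have finite left sinks in \cite{ks-fl}, finite right sinks in \cite{ks-fr}, and countable left sinks in \cite{ks-cl}. Our starting point is their theorem on countable right sinks. (Finite sets count as countable.)

\begin{theorem}[{Khukhro and Shumyatsky \cite[Theorem~1.2]{ks}}]\label{t-ks}
A compact group all of whose elements have countable right Engel sinks is finite-by-(locally nilpotent).
\end{theorem}

We show that it is enough to impose a hypothesis on generators.

\begin{theorem}\label{t-main}
Let $G$ be a compact group that is generated, as an abstract group, by elements having right Engel sinks of cardinality less than $2^{\aleph_0}$. Then $G/M$ is locally nilpotent for some finite normal subgroup $M$.
\end{theorem}

Behind this result are two theorems that make no assumption on the compact group. The first one describes the elements of $\Sm(G)$.

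\begin{theorem}\label{t-one}
The following conditions on an element $g$ of a compact group $G$ are equivalent.
\begin{itemize}
\item[\rm (a)] The element $g$ has a small right Engel sink.
\item[\rm (b)] The element $g$ has a countable right Engel sink.
\item[\rm (c)] There is an open normal subgroup $N$ such that for any $x\in G$ and $n\in N$ we have $[g,{}_k\,nx]=[g,{}_kx]$ for all sufficiently large $k$.
\item[\rm (d)] There is a normal subgroup $M$, which is finitely generated as an abstract group and has open centralizer, such that $gM$ is a right Engel element of $G/M$.
\end{itemize}
\end{theorem}

Thus, up to initial segments, an element $g\in\Sm(G)$ has only finitely many sequences $([g,{}_kx])_k$.

\begin{theorem}\label{t-sub}
Let $G$ be a compact group.
\begin{itemize}
\item[\rm (a)] The abstract normal closure $\Gamma$ of any finite subset of $\Sm(G)$ contains a finite normal subgroup $M$ of $G$ such that $\Gamma/M$ is locally nilpotent. In particular, every element of $\Sm(G)$ has a finite left Engel sink.
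\item[\rm (b)] The set $\Sm(G)$ is a normal subgroup.
\item[\rm (c)] The right Engel elements of $G$ form a locally nilpotent normal subgroup.
\end{itemize}
\end{theorem}

The introduction of \cite{ks} leaves open whether a countable right Engel sink of a single element yields a countable left Engel sink of this element or of its inverse. For compact groups, Theorem~\ref{t-sub} shows that both have finite left sinks.

We obtain two further extensions of Theorem~\ref{t-ks}.

\begin{theorem}\label{t-comm}
Let $G$ be a compact group and $k$ a positive integer. If $[y_1,\dots,y_k]$ has a small right Engel sink for all $y_1,\dots,y_k\in G$, then $G$ has an open normal locally nilpotent subgroup.
\end{theorem}

\begin{corollary}\label{c-meas}
Let $G$ be a compact group and $X\subseteq\Sm(G)$ a Borel set. If $X$ is non-meagre or has positive Haar measure, then $\Sm(G)$ is an open finite-by-(locally nilpotent) subgroup. If the normalized measure of $X$ exceeds $1/2$, then $G$ is finite-by-(locally nilpotent).
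\end{corollary}

Two examples show the limits of these statements. Let $G=\mathbb Z_p\rtimes C_2$, where the involution acts by inversion. For $0\ne g\in\mathbb Z_p$, the sequence $[g,{}_kx]$ is either zero or $(-2)^kg$, so $g$ has a countable right sink but no finite one. This group is not finite-by-(locally nilpotent). Hence ``countable'' cannot be replaced by ``finite'' in Theorem~\ref{t-one}, the conclusion of Theorem~\ref{t-main} may fail in Theorem~\ref{t-comm}, and the constant $1/2$ is sharp. Next, in an infinite Cartesian power of $S_3$ the elements of finite support have finite right sinks and are dense. So topological generation is not sufficient in Theorem~\ref{t-main}.

Apart from \cite{ks}, the closest earlier results known to us are the following. Theorem~\ref{t-comm} was proved for \emph{finite} sinks by Khukhro and Shumyatsky \cite{ks-comm}; the first example above is not covered by their result. For an element $g$ of a \emph{finite} group, they bounded the order of the subgroup generated by the minimal left sink of $g$ in terms of the size of a right sink of $g$, using the classification of finite simple groups \cite{ks-26}. Shumyatsky, Tortora, and Tota \cite{stt} showed that right Engel elements of a residually finite group satisfying an identity lie in the Hirsch--Plotkin radical. By \cite{nre}, a closed normal subgroup of a finitely generated compact group lies in a term of the upper central series if it consists entirely of right Engel elements.

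Our proofs use neither Theorem~\ref{t-ks} nor the classification. The main new device is to let $x$ in $[g,{}_kx]$ run over a conjugacy class, or over the $p'$-elements, and to find a relatively open set on which this commutator is constant. This takes the place of the analysis of the Fitting height and nonsoluble length in \cite{ks}. After the preliminaries, we treat pronilpotent groups, where, as in \cite{wz,ks}, we depend on Zelmanov's theorem on Lie algebras with a polynomial identity. Condition (c) of Theorem~\ref{t-one} is then established for virtually pro-$p$ groups, and after that for all profinite groups. Compact groups are handled last, by embedding the normal closure of an element in a suitable profinite group.

\section{Preliminaries}

Subgroups and generation are understood in the abstract sense unless we say ``closed'' or ``topologically''. The one exception is that in a profinite group $[A,B]$ denotes the closed subgroup generated by the commutators $[a,b]=a^{-1}a^b$ with $a\in A$, $b\in B$. Finite quotients of profinite groups are continuous quotients. If $N$ is a closed normal subgroup and $y$ is an element, then $[N,y]=[N,y^{-1}]$ is normal in $N\langle y\rangle$ and is topologically generated by the elements $y^ny^{-1}$, $n\in N$.

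For a profinite group $G$, we denote by $F(G)$ and $O_p(G)$ the largest closed normal pronilpotent and pro-$p$ subgroups, and by $O^p(G)$ the closed subgroup generated by all $p'$-elements. The $p$-part and $p'$-part of an element $x$ are $x_p$ and $x_{p'}$.

We use several classical facts, which can be found in \cite{rob}. Left Engel elements of a finite group lie in its Fitting subgroup (Baer). A central-by-finite group has finite derived subgroup (Schur). An element of finite order with finitely many conjugates lies in a finite normal subgroup (Dietzmann). The product of two normal locally nilpotent subgroups is locally nilpotent (Hirsch--Plotkin).

The set $\Sm(G)$ is invariant under conjugation. The property of $g$ of having a small right sink passes to quotients and to subgroups containing $g$.

The following substitute for the Baire category theorem is proved by a standard Cantor set construction, in the spirit of Mycielski \cite{myc}; a similar argument is applied to profinite groups in \cite{dks}.

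\begin{lemma}\label{l-cantor}
Let $f_1,f_2,\dots$ be continuous maps from a compact Hausdorff space $X$ to a Hausdorff space $Y$. Suppose that $\Sigma\subseteq Y$, $|\Sigma|<2^{\aleph_0}$, and for each $x\in X$ some $f_k(x)$ lies in $\Sigma$. Then every non-empty open subset of $X$ contains a non-empty open subset on which some $f_k$ is constant.
\end{lemma}

\begin{proof}
Suppose that this fails for an open set $U_\varnothing$. Given $k,l$ and non-empty open sets $U,V\subseteq U_\varnothing$, there are $u\in U$ and $v\in V$ with $f_k(u)\ne f_l(v)$. So we can shrink $U,V$ to make $f_k(U)$ and $f_l(V)$ disjoint. Doing this finitely many times at each level, we construct non-empty open sets $U_\sigma$, indexed by finite binary words, such that $\overline{U_{\sigma0}}\cup\overline{U_{\sigma1}}\subseteq U_\sigma$ and $f_k(U_\sigma)\cap f_l(U_\tau)=\varnothing$ whenever $\sigma\ne\tau$ have the same length $n\geq k,l$. By compactness, each infinite binary word $\alpha$ gives a point $x_\alpha$ lying in $U_\sigma$ for all initial segments $\sigma$ of $\alpha$. If $\alpha\neq\beta$, then $f_k(x_\alpha)\ne f_l(x_\beta)$ for all $k,l$. Hence $|\Sigma|\geq2^{\aleph_0}$, a contradiction.
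\end{proof}

The idea of fixing two consecutive commutators in the next proof is taken from \cite[\S\,3]{ks}.

\begin{lemma}\label{l-const}
Let $G$ be a profinite group and $g\in\Sm(G)$. Let $X\subseteq G$ be a closed set such that $X^x=X$ for all $x\in X$. Then every non-empty relatively open subset of $X$ contains a set $U=X\cap Nd$, where $d\in X$ and $N$ is an open normal subgroup of $G$, with the following property. There is $k\geq 1$ such that, for each $l\geq k$, the element $[g,{}_lx]$ is the same for all $x\in U$ and centralizes $UU^{-1}$.
\end{lemma}

\begin{proof}
Let $R$ be a small right sink of $g$. Apply Lemma~\ref{l-cantor} to $f_k(x)=([g,{}_kx],[g,{}_{k+1}x])$ and $\Sigma=R\times R$. We obtain a set $U=X\cap Nd$ on which some $f_k$ has a constant value $(s,s')$. Then $s^x=ss'$ for all $x\in U$, so $s\in C=C_G(UU^{-1})$. Each $x\in U$ satisfies $U^x=U$ and therefore normalizes $C$. Moreover, all elements of $U$ induce the same automorphism of $C$. Hence $[s,{}_jx]$ lies in $C$ and does not depend on $x\in U$, for every $j\geq 0$.
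\end{proof}

The conclusion remains valid if $N$ is made smaller or $k$ larger. When $X=G$, it says that $[g,{}_l\,nd]$ is independent of $n\in N$ and centralizes $N$.

We now turn to left Engel commutators. Given $g$, we put
$$
a=g^{-1},\qquad \theta(h)=[h,a].
$$
Since $[h,a]=g^ha$, we have Heineken's identity (see \cite[12.3.1]{rob})
\begin{equation}\label{e-hei}
\theta^{l+1}(h)=[g,{}_l\,a^{h^{-1}}]^{ha}\qquad\text{for } l\geq1.
\end{equation}
The first step in the next proof is the observation on metabelian groups made in \cite[Lemma~2.5]{ks-fr}.

\begin{lemma}\label{l-ab}
Let $G$ be a profinite group and $g\in\Sm(G)$.
\begin{itemize}
\item[\rm (a)] If $A$ is a closed abelian subgroup normalized by $g$, then $\theta^m(A)$ is a finite subgroup for some $m$.
\item[\rm (b)] If $t\in G$ has finitely many conjugates, then some $\theta^m(t)$ lies in a finite normal subgroup.
\end{itemize}
\end{lemma}

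\begin{proof}
(a) Let $R$ be a small right sink of $g$, and let $h\in A$. By \eqref{e-hei}, the element $[g,{}_l\,a^{h^{-1}}]$ lies in $A$ and so commutes with $h$. Therefore $\theta^l(h)\in R^a$ for large $l$. By Lemma~\ref{l-cantor}, some $\theta^m$ is constant on a non-empty open subset of $A$. Being an endomorphism of $A$, it has open kernel and finite image.

(b) The closed normal closure $D$ of $t$ is central-by-finite, so $D'$ is finite. By (a) applied in $G/D'$, some $\theta^m(t)\in D$ has finite order. It also has finitely many conjugates, and Dietzmann's lemma applies.
\end{proof}

\begin{proposition}\label{p-left}
Let $G$ be a profinite group and $g\in\Sm(G)$. Every non-empty open set $W\subseteq G$ contains a non-empty open set that is mapped by some $\theta^l$ into a finite normal subgroup of $G$.
\end{proposition}

\begin{proof}
The set $\{a^{h^{-1}}\mid h\in W\}$ is open in the conjugacy class $X=a^G$. Lemma~\ref{l-const} gives an element $y=a^{h^{-1}}$ with $h\in W$, an open normal subgroup $N$ with $hN\subseteq W$, and a number $k$ such that, for $l\geq k$, the element $[g,{}_l\,y^n]$ is independent of $n\in N$ and centralizes $[N,y]$.

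Put $K=[N,a]=[N,y]^{ha}$ and $t_l=\theta^l(h)$. Since $a^{(hn)^{-1}}\in y^N$, identity \eqref{e-hei} shows that
\begin{equation}\label{e-left}
t_l\in C_G(K)\quad\text{and}\quad \theta^l(hn)=t_l^{\,n^a}\qquad\text{for all } l>k,\ n\in N.
\end{equation}
The element $t_{k+1}$ normalizes $N$ and $K$, while $a$ acts trivially on $N/K$. Hence $t=t_{k+2}=[t_{k+1},a]$ acts trivially on $N/K$. For $n\in N$, the element $z=t^nt^{-1}$ therefore lies in $K$. It also lies in $C_G(K)$, which is normalized by $N$. Thus $t^n=zt$ with $z\in Z(K)$.

We have $[zt,a]=[z,a]^t[t,a]$, and all the $t_l$ with $l>k$ centralize $K$. By induction, $\theta^m(zt)=\theta^m(z)\theta^m(t)$ for all $m$. By Lemma~\ref{l-ab}(a) we can choose $m$ with $\theta^m(Z(K))$ finite. Then for $l=k+2+m$ the set
$$
\{t_l^{\,n}\mid n\in N\}=\theta^l(hN)\subseteq\theta^m(Z(K))\,t_l
$$
is finite. So $t_l$ has finitely many conjugates in $G$. By Lemma~\ref{l-ab}(b), some $t_j$ with $j\geq l$ lies in a finite normal subgroup. By \eqref{e-left} this subgroup contains $\theta^j(hN)$.
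\end{proof}

Finally, we record two elementary facts about coprime action.

\begin{lemma}\label{l-cop}
Let $G$ be a profinite group, $b\in O_p(G)$, and $x\in G$.
\begin{itemize}
\item[\rm (a)] If $x$ is a $p'$-element, then $[b,{}_{j!+1}\,x]\to[b,x]$ as $j\to\infty$. Consequently, if $x,y$ are $p'$-elements and $[b,{}_lx]=[b,{}_ly]$ for all large $l$, then $xy^{-1}$ centralizes $b$.
\item[\rm (b)] If $[b,{}_kx]=1$ for some $k$, then $[b,x_{p'}]=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is finite. Put $B=O_p(G)$.

(a) It suffices to show that $u\mapsto[u,x]$ is injective on $\{[b,x]\mid b\in B\}$, since then it permutes this set. Let $[b,x,x]=[b',x,x]$. By induction on $|B|$ we have $[b,x]\equiv[b',x]$ modulo $Z(B)$, so $x$ centralizes $b'b^{-1}$ modulo $Z(B)$. By coprimeness, $b'=czb$ with $c\in C_B(x)$ and $z\in Z(B)$. Then $[b',x]=[z,x][b,x]$ and $[z,x,x]=1$. By coprimeness again, $[z,x]=1$.

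(b) The element $x$ acts unipotently on the Frattini quotient of the $p$-group $\langle b^{\langle x\rangle}\rangle$. So $x_{p'}$ acts trivially on this quotient, and hence on the group itself.
\end{proof}

\section{Pronilpotent groups}

The aim of this section is the following theorem, together with a finiteness property of normal closures in pro-$p$ groups (Proposition~\ref{p-fg}).

\begin{theorem}\label{t-nil}
A pronilpotent group $G$ that is topologically generated by finitely many elements of $\Sm(G)$ is nilpotent.
\end{theorem}

We first describe the tools. A \emph{filtration} of a group $P$ is a series $P=P_1\geq P_2\geq\cdots$ with $[P_i,P_j]\leq P_{i+j}$. Group commutation makes $\bigoplus P_i/P_{i+1}$ a Lie ring. For a topologically finitely generated pro-$p$ group $P$ we use the Zassenhaus filtration $P_i=\prod_{jp^s\geq i}\gamma_j(P)^{p^s}$; see \cite[Ch.~11, 12]{ddms}. Its terms form a base of open neighbourhoods of $1$. If $x\in P_i$, then $x-1$ lies in the closure of the $i$th power of the augmentation ideal of $\mathbb F_p[[P]]$. Furthermore, $x^p\in P_{pi}$, and the images of $x$ and $x^p$ in degrees $i$ and $pi$ satisfy $\ad\overline{x^p}=(\ad\bar x)^p$. The Lie subalgebra generated by $P_1/P_2$ is denoted by $L_p(P)$.

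\begin{theorem}[Zelmanov \cite{ze}]\label{t-z}
A Lie algebra over a field is nilpotent if it satisfies a non-trivial polynomial identity and has a finite generating set all commutators in which (including the generators) are ad-nilpotent.
\end{theorem}

\begin{theorem}[{Lazard \cite{laz}; see also \cite{ddms}}]\label{t-laz}
If $P$ is a topologically finitely generated pro-$p$ group with $L_p(P)$ nilpotent, then $P$ is $p$-adic analytic, and so is isomorphic to a closed subgroup of some $GL_n(\mathbb Z_p)$.
\end{theorem}

\begin{theorem}[Gruenberg \cite{gr}]\label{t-gr}
The left Engel elements of a linear group over a field generate a locally nilpotent subgroup.
\end{theorem}

Suppose that a profinite group $H$ has a given continuous representation in $GL_n(\mathbb Q_p)$. We write $H^\circ$ for the inverse image of the identity component of the Zariski closure of the image of $H$. This is an open normal subgroup, and the images of all its subgroups of finite index are Zariski dense in that component. Therefore:
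\begin{itemize}
\item[(Z)] \emph{if a regular function on $GL_n$ is constant on a non-empty open subset of a coset of $H^\circ$, then it is constant on the whole coset.}
\end{itemize}

The next lemma adapts the linearization of coset identities in \cite{wz} to the situation where one entry is a fixed element.

\begin{lemma}\label{l-lin}
Let $(P_i)$ be a filtration of a group $P$, and let $g,d\in P$. Suppose that $[g,{}_k\,nd]$ is independent of $n\in P_c$. Then
\begin{equation}\label{e-lin}
\sum_{\sigma\in S_k}[u,\eta_{\sigma(1)},\dots,\eta_{\sigma(k)}]=0
\end{equation}
for all $\eta_1,\dots,\eta_k\in J=\bigoplus_{i\geq c}P_i/P_{i+1}$ and all $u$ in the ideal generated by $\bar g\in P_1/P_2$.
\end{lemma}

\begin{proof}
Since $J$ is an ideal, the Leibniz rule shows that the elements $u$ satisfying \eqref{e-lin} for all $\eta_i\in J$ form an ideal. So we may take $u=\bar g$ and $\eta_i=n_iP_{e_i+1}$, where $n_i\in P_{e_i}$ and $e_i\geq c$. Put $e=1+\sum e_i$.

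Let $F$ be the free group on $x,y_1,\dots,y_k,z$, and let $\pi_i$ be the endomorphism deleting $y_i$. Put
$$
w_0=[x,{}_k\,y_1\cdots y_kz],\qquad w_i=w_{i-1}\pi_i(w_{i-1})^{-1},\qquad v=\prod_{\sigma\in S_k}[x,y_{\sigma(1)},\dots,y_{\sigma(k)}].
$$
The words $w_1,\dots,w_k$ vanish when $x=g$, $z=d$, and all $y_i\in P_c$. Expanding $w_0$ by linearity in $\gamma_{k+1}(F)/\gamma_{k+2}(F)$, we see that $w_kv^{-1}\in\gamma_{k+2}(F)$. Moreover, deleting any one of $x,y_1,\dots,y_k$ makes $w_kv^{-1}$ trivial.

Write $w_kv^{-1}$ modulo $\gamma_{e+1}(F)$ as an ordered product of powers of basic commutators. This expression is unique, so each commutator that occurs involves all of $x,y_1,\dots,y_k$ and has weight at least $k+2$. Its value at $(g,n_1,\dots,n_k,d)$ thus lies in $P_{e+1}$. Hence so does the value of $v$, which is \eqref{e-lin}.
\end{proof}

Substituting for the $\eta_i$ in \eqref{e-lin} commutators of weight $c$ in pairwise disjoint sets of distinct variables, we get a polynomial identity that is non-trivial over every field.

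We need one more consequence of Lemma~\ref{l-const}. Let $P$ be a pro-$p$ group, $g\in\Sm(P)$, and $x\in P$. Applying that lemma to $X=\overline{\langle x\rangle}$, we obtain
\begin{equation}\label{e-cyc}
[[g,{}_ky],y^q]=1\quad\text{for some } y\in x\overline{\langle x^p\rangle},\text{ some } k, \text{ and some power } q \text{ of } p.
\end{equation}

The use of $p$th powers of derivations and of Gruenberg's theorem in the next proof follows the treatment of right Engel elements in \cite{aks} and \cite[\S\,4]{ms}. In those papers a polynomial identity is supplied by a coprime automorphism.

\begin{proposition}\label{p-prop}
A pro-$p$ group $P$ topologically generated by $g_1,\dots,g_r\in\Sm(P)$ is nilpotent.
\end{proposition}

\begin{proof}
The algebra $L=L_p(P)$ is generated by the $\bar g_i$. By Lemma~\ref{l-const} there are $c,k$ and $d_i\in P$ such that each $[g_i,{}_k\,nd_i]$ is independent of $n\in P_c$. By Lemma~\ref{l-lin}, $L$ satisfies a non-trivial polynomial identity.

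Let $\bar x\in L$ be homogeneous of degree $e$, with $x\in P_e$. The element $y$ in \eqref{e-cyc} has the same image in $P_e/P_{e+1}$ as $x$. So \eqref{e-cyc} shows that each $\bar g_i$ is annihilated by a power of $\ad\bar x$. For large $s$, the map $(\ad\bar x)^{p^s}$ is then a derivation of $L$ vanishing on the generators, and is therefore zero. By Theorems~\ref{t-z} and~\ref{t-laz}, we can regard $P$ as a closed subgroup of $GL_n(\mathbb Z_p)$.

Every finite normal subgroup of $P$ lies in a term of the upper central series. So by Proposition~\ref{p-left}, for each $i$, each coset of $P^\circ$ contains a non-empty open set on which some equation $[h,{}_l\,g_i^{-1}]=1$ holds identically in $h$. By (Z) it holds on the whole coset. Thus all the $g_i^{-1}$ are left Engel. By Theorem~\ref{t-gr} the group $\langle g_1,\dots,g_r\rangle$ is nilpotent, and so is its closure $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-nil}]
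Let $g_1,\dots,g_r$ be the given generators. Each Sylow subgroup $G_p$ is a quotient of $G$ and is nilpotent by Proposition~\ref{p-prop}. We must bound its class for almost all $p$. Choose $k$, elements $d_i$, and an open normal subgroup $N$ such that each $[g_i,{}_k\,nd_i]$ is independent of $n\in N$.

Let $E=\bigoplus E_i$ be the free $r$-generator Lie ring in the variety defined by \eqref{e-lin}, with $u$ and the $\eta_i$ as variables. The algebra $E\otimes\mathbb Q$ satisfies $[u,{}_k\eta]=0$ and is nilpotent by Theorem~\ref{t-z}. Hence some homogeneous component $E_m$ is finite.

Let $p$ divide neither $|G:N|$ nor $|E_m|$, and let $T$ be a finite quotient of $G_p$. Then $N$ maps onto $T$. By Lemma~\ref{l-lin} with $c=1$, the Lie ring of the lower central series of $T$ is a graded quotient of $E$. So the $p$-group $\gamma_m(T)/\gamma_{m+1}(T)$ is a quotient of $E_m$ and is trivial. Thus $\gamma_m(G_p)=1$.
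\end{proof}

\begin{proposition}\label{p-fg}
Let $P$ be a topologically finitely generated pro-$p$ group and $g\in\Sm(P)$. Then $B=\overline{\langle g^P\rangle}$ is topologically finitely generated and nilpotent.
\end{proposition}

\begin{proof}
It suffices to prove that $V=B/\Phi(B)$ is finite. Indeed, then $B$ is topologically generated by finitely many conjugates of $g$, and Proposition~\ref{p-prop} applies.

The $\mathbb F_p[[P]]$-module $V$ is generated by the image $v$ of $g$. Put $V_0=V$ and $V_{i+1}=[V_i,P]$, so that $\bigcap V_i=0$. We show that $W=\bigoplus V_i/V_{i+1}$ is finite-dimensional.

For $x\in P_e$, the element $x-1$ induces an operator $\bar x$ of degree $e$ on $W$, which we write on the right. These operators form a finite-dimensional space $D_e$. We have $[D_e,D_f]\subseteq D_{e+f}$, and $\xi^p\in D_{pe}$ for $\xi\in D_e$. Put $D=\bigoplus D_e$, and let $L$ be the Lie subalgebra generated by $D_1$. The $L$-module $W$ is generated by $\bar v=v+V_1$.

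\emph{Every operator $\bar x\in D_e$ is nilpotent.} Apply \eqref{e-cyc} to $g^h$, where $h\in P$. We get $vh(y-1)^{k+q}=0$ for a topological generator $y$ of $\overline{\langle x\rangle}$. Hence $vh$ is fixed by some $x^{p^s}$. By the Baire category theorem there are $h$, $c$, and a power $q\geq c$ of $p$ such that $x^q$ fixes $vhn$ for all $n\in P_c$.

Put $J=\bigoplus_{e\geq c}D_e$ and $\zeta=\bar x^q\in J$. Since $vh\equiv v$ modulo $V_1$, the operator $\zeta$ annihilates the $J$-submodule $W_0$ generated by $\bar v$. Put $W_{-1}=0$ and $W_{j+1}=W_j+W_jD$ for $j\geq0$. We have $w\lambda\eta=w\eta\lambda+w[\lambda,\eta]$, where $[\lambda,\eta]\in J$ for $\lambda\in D$, $\eta\in J$. By induction, each $W_j$ is $J$-invariant and $W_j\zeta\subseteq W_{j-1}$.

Let $\lambda_1,\dots,\lambda_r$ be homogeneous elements spanning $D$ modulo $J$. The space $W_j/W_{j-1}$ is spanned by the images of the products $w\lambda_{i_1}\cdots\lambda_{i_j}$ with $w\in W_0$, and these images do not depend on the order of the $\lambda$'s. If $j>rq$, then some $\lambda_i$ occurs at least $q$ times. Since $\lambda_i^q\in J$, the product then lies in $W_{j-1}$. Thus $W_{rq}$ is $D$-invariant, so it equals $W$, and $\zeta^{rq+1}=0$.

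\emph{The algebra $L$ satisfies a polynomial identity.} By Lemma~\ref{l-const}, choose a new $c$, an element $d$, and a power $k$ of $p$ such that $v(nd-1)^k$ is independent of $n\in P_c$. Again put $J=\bigoplus_{e\geq c}D_e$. Let $n_i\in P_{e_i}$ with $e_i\geq c$. Then
$$
\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}\,v\Big(\Big(\prod_{i\in I}n_i\Big)d-1\Big)^k=0.
$$
Expand this in terms of the $n_i-1$ and $d-1$. Only the monomials involving every $n_i-1$ survive. Those of length $k$ are the $k!$ products of the $n_i-1$ in all orders, and longer ones contribute only in higher degrees. Hence $\bar v$ is annihilated by
$$
f(\eta_1,\dots,\eta_k)=\sum_{\sigma\in S_k}\eta_{\sigma(1)}\cdots\eta_{\sigma(k)}
$$
for all $\eta_i\in J$. The common kernel of these operators is $D$-invariant, as $J$ is an ideal. So $f$ vanishes on $J$. Linearizing the identity $(\ad\eta)^k=\ad(\eta^k)$ of associative algebras of characteristic $p$, we see that the left side of \eqref{e-lin} equals $[u,f(\eta_1,\dots,\eta_k)]=0$ for $u\in D$ and $\eta_i\in J$.

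Nilpotent operators are ad-nilpotent, so $L$ is nilpotent by Theorem~\ref{t-z}. It therefore has a finite basis $\mu_1,\dots,\mu_s$ consisting of homogeneous, hence nilpotent, operators. The space $W$ is spanned by the ordered products $\bar v\mu_1^{i_1}\cdots\mu_s^{i_s}$, and only finitely many of these are non-zero.
\end{proof}

\section{Virtually pro-$p$ groups}

We say that an open normal subgroup $N$ \emph{controls} $g$ if it satisfies condition (c) of Theorem~\ref{t-one}. Any smaller open normal subgroup then also controls $g$.

\begin{theorem}\label{t-virt}
Let $G$ be a profinite group in which $P=O_p(G)$ is open. Then every $g\in P\cap\Sm(G)$ is controlled by an open normal subgroup.
\end{theorem}

We keep these hypotheses throughout the section and put $B=\overline{\langle g^G\rangle}$ and $T=O^p(G)$. For $n$ in a suitable open subgroup, we shall show that $[g,{}_kx]^{-1}[g,{}_k\,nx]$ tends to $1$ and takes only finitely many values as $k$ varies.

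\begin{lemma}\label{l-nt}
There is an open normal subgroup $N\leq P$ of $G$ such that $[N,T]$ centralizes $B$.
\end{lemma}

\begin{proof}
For an open normal subgroup $N\leq P$ of $G$, put
$$
Y(N)=\{y\in G\mid [N,y]\leq C_G(g)\}.
$$
Let $C$ be the largest normal subgroup of $N$ centralizing $g$. Then $Y(N)$ consists of the elements that normalize $C$ and act trivially on $N/C$. So $Y(N)$ is a closed subgroup normalized by $N$, and it can only grow when $N$ is made smaller.

Let $X$ be a $P$-conjugacy class of $p'$-elements of $G$. It satisfies the hypothesis of Lemma~\ref{l-const}, since it is a conjugacy class of $P\langle x\rangle$ for any $x\in X$. If $U=X\cap Ny$ is as in that lemma, with $N\leq P$, then by Lemma~\ref{l-cop}(a) all elements $y^ny^{-1}$, $n\in N$, centralize $g$. Thus $X\cap\bigcup_NY(N)$ is dense in $X$.

Choose $N_1$ and $x\in X\cap Y(N_1)$. By density there are $N_2\leq N_1$ and $y_1,\dots,y_r\in X\cap Y(N_2)$ such that $X\subseteq\bigcup N_1y_i$. Put $Y=Y(N_2)$. Since $x^{N_1}\subseteq Y(N_1)\leq Y$, we have $[N_1,x]\leq Y$. Since $X\subseteq N_1Y$, we have $[P,x]\leq N_1Y$. By coprime action,
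$$
P=C_P(x)[P,x]\subseteq C_P(x)N_1Y=C_P(x)C_{N_1}(x)[N_1,x]Y=C_P(x)Y.
$$
Therefore $X=x^P\subseteq x^Y\subseteq Y$.

By the Schur--Zassenhaus theorem, the $p'$-elements in any one coset of $P$ are $P$-conjugate. So there are only finitely many classes $X$, and $T\leq Y(N)$ for some $N$. The normal subgroup $[N,T]$ then centralizes $g$, and hence $B$.
\end{proof}

\begin{lemma}\label{l-conv}
There is an open normal subgroup $N$ such that $[g,{}_kx]^{-1}[g,{}_k\,nx]\to1$ as $k\to\infty$, for all $x\in G$ and $n\in N$.
\end{lemma}

\begin{proof}
Let $N_0$ be given by Lemma~\ref{l-nt}. By Lemma~\ref{l-const} there are an open normal subgroup $N\leq N_0$ and a number $k$ such that each coset of $N_0$ contains an element $y$ with $[g,{}_ky]\in C_B(N)$. For these $y$, Lemma~\ref{l-cop}(b) gives $[g,y_{p'}]\in C_B(N)$.

Let $t$ be any $p'$-element, and let $y=n_0t$ be the chosen element of $N_0t$. In $G/C_G(B)$ the $p$-element $n_0$ commutes with $t$, so $y_{p'}$ and $t$ act on $B$ in the same way. Thus $[g,t]\in C_B(N)$. It follows that $[B,T,N]=1$. Since also $[T,N,B]=1$, the three subgroup lemma gives $[B,N,T]=1$.

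Write $u_k=[g,{}_kx]$ and $[g,{}_k\,nx]=u_kz_k$, so that $z_k\in[B,N]$. We pass to a finite quotient of $G$ and show that there $z_k=1$ for large $k$. The group $G$ acts on both $[B,N]$ and $B/[B,T]$ through the $p$-group $G/T$. So $[B,N]$ lies in the hypercentre, and $u_kz_k\in[B,T]$ for large $k$. For such $k$ the element $n$ centralizes $u_kz_k$, whence
$$
u_{k+1}z_{k+1}=[u_kz_k,x]=u_{k+1}[u_{k+1},z_k][z_k,x].
$$
Therefore $z_k\in Z_{i+1}(G)$ implies $z_{k+1}\in Z_i(G)$, and eventually $z_k=1$.
\end{proof}

\begin{lemma}\label{l-fin}
There is an open normal subgroup $N$ such that, for all $x\in G$ and $n\in N$, the sequence $[g,{}_kx]^{-1}[g,{}_k\,nx]$ takes only finitely many values.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-const}, choose $N$, $d$, and $k_0$ such that
\begin{equation}\label{e-cent}
[[g,{}_{k_0}\,md],m']=1\qquad\text{for all } m,m'\in N.
\end{equation}
Fix $x\in G$ and $n\in N$, and put $H=\overline{\langle g,d,x,n\rangle}$ and $A=\overline{\langle g^H\rangle}$. The open subgroup $H\cap P$ of $H$ is topologically finitely generated, and $A$ is a product of finitely many conjugates of $\overline{\langle g^{H\cap P}\rangle}$. By Proposition~\ref{p-fg}, $A$ is a topologically finitely generated nilpotent pro-$p$ group.

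The torsion subgroup $A_0$ of $A$ is finite. The quotient $A/A_0$ embeds in its Mal'cev completion over $\mathbb Q_p$, which we identify with a finite-dimensional nilpotent Lie algebra $\mathfrak a$ under the Baker--Campbell--Hausdorff product. The group $H$ acts on $\mathfrak a$ continuously by Lie algebra automorphisms; define $H^\circ$ by this representation. The image of $[g,{}_ly]$ in $\mathfrak a$ is a polynomial function of the matrix of $y\in H$. By Lemma~\ref{l-const} and (Z), applied to each coset of $H^\circ$, there is $k_1$ such that
\begin{equation}\label{e-zar}
[g,{}_ly]A_0\ \text{ depends only on the coset } H^\circ y,\quad\text{for each } l\geq k_1.
\end{equation}
So it suffices to prove that $n\in H^\circ$. In characteristic zero, a unipotent element of an algebraic group lies in the identity component. Also, an automorphism of $\mathfrak a$ is unipotent if it is unipotent on $V=\mathfrak a/[\mathfrak a,\mathfrak a]$. It is therefore enough to show that $K=N\cap H$ acts unipotently on $V$.

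The $H$-module $V$ is generated by the image $v$ of $g$. By \eqref{e-zar}, $v(y-1)^{k_1}=0$ for all $y\in H^\circ$. Since $H^\circ$ is normal, it acts unipotently on $V$. Put $H_1=K\langle d\rangle$, and let $V_1$ be the $H_1$-submodule generated by $v$. By \eqref{e-cent}, the operators
$$
(md-1)^{k_0}(m'-1),\qquad m,m'\in K,
$$
annihilate $v$. They are permuted by conjugation by $H_1$, so they annihilate $V_1$.

Let $Y$ be a composition factor of the $H_1$-module $V_1$. By Kolchin's theorem, the normal unipotent subgroup $H^\circ\cap H_1$ acts trivially on $Y$. So $H_1$ acts on $Y$ through a finite group. Each $md$ is then semisimple on $Y$, and
$$
Y(md-1)=Y(md-1)^{k_0}\subseteq C_Y(K).
$$
If the submodule $C_Y(K)$ were zero, then all elements of $Kd$, and hence of $K$, would act trivially on $Y$, which is absurd. So $K$ acts trivially on $Y$. Thus $K$ is unipotent on $V_1$. Being normal in $H$, it is unipotent on $V=\sum_{h\in H}V_1h$.
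\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-virt}]
A sequence that tends to $1$ and takes finitely many values is eventually equal to $1$. So the intersection of the subgroups given by Lemmas~\ref{l-conv} and~\ref{l-fin} controls $g$.
\end{proof}

\section{Profinite groups}

We first move the element into the pronilpotent radical. The construction of continuum many elements below is modelled on the treatment of Cartesian products of simple groups in \cite[\S\,5]{ks}.

\begin{proposition}\label{p-fit}
If $G$ is a profinite group and $g\in\Sm(G)$, then $gM\in F(G/M)$ for some finite normal subgroup $M$.
\end{proposition}

\begin{proof}
As before, let $\theta(h)=[h,g^{-1}]$. Let $T$ be the union of all finite normal subgroups of $G$; it is a subgroup. We claim that there is an open normal subgroup $N$ such that every element of $T\cap N$ is sent to $1$ by some power of $\theta$.

Suppose not. Then we can successively choose open normal subgroups $N_1\geq N_2\geq\cdots$, finite normal subgroups $M_i\leq N_i$ of $G$, and elements $e_i\in M_i$ such that
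$$
\theta^l(e_i)\ne1\ \text{ for all } l,\qquad N_{i+1}\cap M_1\cdots M_i=1.
$$
The group $M_i$ embeds in $Q_i=G/M_1\cdots M_{i-1}N_{i+1}$. For each set $I$ of positive integers, let $h_I$ be a cluster point of the partial products $\prod_{j\in I,\,j\leq i}e_j$. The image of $h_I$ in $Q_i$ is that of $e_i$ if $i\in I$, and is trivial otherwise. Hence, for any $l$, the element $\theta^l(h_I)$ is non-trivial in $Q_i$ exactly when $i\in I$. By \eqref{e-hei}, for large $l$ this element is conjugate to a member of a given small right sink of $g$. So this sink meets $2^{\aleph_0}$ conjugacy classes, a contradiction.

Take $N$ as in the claim. Since $T/(T\cap N)$ is finite, $T=M(T\cap N)$ for a finite normal subgroup $M$ of $G$. Every element of $T$ is then sent into $M$ by a power of $\theta$. By Proposition~\ref{p-left}, the same holds for every element of a dense subset of $G$. Therefore $g^{-1}$ is left Engel in every finite quotient of $G/M$. By Baer's theorem, $gM\in F(G/M)$.
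\end{proof}

\begin{lemma}\label{l-frat}
Let $G$ be a profinite group, $b\in O_p(G)$, and $N$ an open normal subgroup. Suppose that the set $U$ of $p'$-elements in a coset $Nd$ is non-empty, and that $[b,{}_lx]$ is independent of $x\in U$ for all large $l$. Then $O^p(N)$ centralizes $\overline{\langle b^G\rangle}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-cop}(a), $b$ centralizes $UU^{-1}$. Let $Q$ be any Sylow $q$-subgroup of $N$, where $q\ne p$. By the Frattini argument, some $y\in Nd$ normalizes $Q$. Since $Nd$ is a $p'$-element of $G/N$, we can replace $y$ by $y_{p'}$. Then $Q\overline{\langle y\rangle}$ is a pro-$p'$ group, so $Qy\subseteq U$ and $Q\subseteq UU^{-1}$. Thus $O^p(N)$ centralizes $b$. It remains to note that $O^p(N)$ is normal in $G$.
\end{proof}

\begin{theorem}\label{t-prof}
In a profinite group $G$, every $g\in\Sm(G)$ is controlled by an open normal subgroup.
\end{theorem}

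\begin{proof}
Let $M$ be a finite normal subgroup, and suppose that $N/M$ controls $gM$. Choose an open normal subgroup $N'\leq N$ with $N'\cap M=1$. For $n\in N'$ and large $k$, the elements $[g,{}_k\,nx]$ and $[g,{}_kx]$ agree modulo both $M$ and $N'$. So $N'$ controls $g$. By Proposition~\ref{p-fit} we may therefore assume that $g\in F(G)=\prod_pO_p(G)$.

The $p$-component of $[g,{}_kx]$ is $[g_p,{}_kx]$, so $g_p\in\Sm(G)$. Put $B_p=\overline{\langle g_p^G\rangle}$. Apply Lemma~\ref{l-const} to $g_p$ and the closed set of all $p'$-elements of $G$. By Lemma~\ref{l-frat}, the group $G/C_G(B_p)$ is virtually pro-$p$, and hence so is
$$
G^*=B_p\rtimes G/C_G(B_p).
$$
The groups $G$ and $G^*$ induce the same automorphisms of $B_p$, so $g_p\in\Sm(G^*)\cap O_p(G^*)$. By Theorem~\ref{t-virt}, some open normal subgroup of $G^*$ controls $g_p$. Its inverse image under $G\to G/C_G(B_p)\leq G^*$ is an open normal subgroup $N(p)$ controlling $g_p$ in $G$.

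It remains to treat almost all primes uniformly. By Lemma~\ref{l-const}, there is a coset $N_1d$ of an open normal subgroup on which $[g,{}_lx]$ is constant for each large $l$. If $p\nmid|G:N_1|$, then this coset contains $p'$-elements, so $O^p(N_1)$ centralizes $B_p$ by Lemma~\ref{l-frat}. Applying Lemma~\ref{l-const} in every coset of $N_1$, we find a transversal $y_1,\dots,y_r$ of $N_1$, an open normal subgroup $N_2\leq N_1$, and a number $k$ such that $[g,{}_lx]$ is constant on each $N_2y_j$ for each $l\geq k$.

If $p\nmid|G:N_2|$, then $N_1=O^p(N_1)N_2$. For all these $p$, the element $[g_p,{}_lx]$ is therefore constant on each $N_1y_j$ for each $l\geq k$. Consequently, $g$ is controlled by the intersection of $N_1$ with the finitely many subgroups $N(p)$ for $p$ dividing $|G:N_2|$.
\end{proof}

\section{Compact groups}

By the Peter--Weyl theorem, a compact group is an inverse limit of compact Lie groups. We begin with these.

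\begin{lemma}\label{l-lie}
In a compact Lie group $G$, every $g\in\Sm(G)$ centralizes the identity component $G_0$.
\end{lemma}

\begin{proof}
Let $a=g^{-1}$. By Lemma~\ref{l-cantor}, some map $x\mapsto[g,{}_kx]$ is constant on a non-empty open subset of $G_0a$. This map is real analytic and $G_0a$ is connected, so it is constant on $G_0a$, with value $[g,{}_ka]=1$. By \eqref{e-hei}, $[h,{}_{k+1}a]=1$ for all $h\in G_0$. Differentiating at $h=1$ gives $(\operatorname{Ad}g-1)^{k+1}=0$. As $G$ is compact, $\operatorname{Ad}g$ is semisimple, so $\operatorname{Ad}g=1$.
\end{proof}

\begin{lemma}\label{l-env}
Let $G$ be a compact group, and $\Gamma$ the abstract normal closure of a finite subset of $\Sm(G)$. There are a profinite group $G^*$ containing $\Gamma$ as an abstract normal subgroup and a continuous homomorphism $\varphi\colon G\to G^*$ such that $u^{\varphi(x)}=u^x$ for $u\in\Gamma$, $x\in G$, and every element of $G^*$ acts on $\Gamma$ as some element of $G$.
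\end{lemma}

\begin{proof}
Consider the $G$-invariant subgroups $\Lambda$ of finite index in $\Gamma$ for which $C_G(\Gamma/\Lambda)$ is open. This family is closed under finite intersections. We show that its intersection is trivial.

Let $1\ne u\in\Gamma$, and choose a Lie quotient of $G$ in which $u$ survives. By Lemma~\ref{l-lie}, the image of $\Gamma$ in this quotient has open centralizer. So this image is finitely generated and central-by-finite, hence residually finite. It therefore has a characteristic subgroup of finite index avoiding the image of $u$. The inverse image of this subgroup in $\Gamma$ belongs to our family.

Thus $\Gamma$ is a dense subgroup of the profinite group $\widehat\Gamma=\varprojlim\Gamma/\Lambda$. Let $Q$ be the image of the continuous homomorphism $\varphi\colon G\to\prod_\Lambda\operatorname{Aut}(\Gamma/\Lambda)$. This is a profinite group acting continuously on $\widehat\Gamma$. It is closed and contains the inner automorphisms induced by $\Gamma$, so it contains those induced by $\widehat\Gamma$. The group $G^*=\widehat\Gamma\rtimes Q$ has the required properties.
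\end{proof}

In this situation, an element $u\in\Gamma$ has the same set of sequences $([u,{}_kx])_k$ in $G$ and in $G^*$.

\begin{proof}[Proof of Theorem~\ref{t-one}]
(a)$\Rightarrow$(c). Apply Lemma~\ref{l-env} to $\{g\}$. Then $g\in\Sm(G^*)$, and by Theorem~\ref{t-prof} some open normal subgroup $N^*$ controls $g$ in $G^*$. Take $N=\varphi^{-1}(N^*)$.

(c)$\Rightarrow$(d). Let $x_1,\dots,x_r$ be a transversal of $N$, and fix $j$. The closed sets
$$
\{n\in N\mid[g,{}_l\,nx_j]=[g,{}_lx_j]\text{ for all } l\geq k\},\qquad k=1,2,\dots,
$$
cover $N$. By the Baire category theorem, one of them has non-empty interior. For the corresponding $k$ put $s_j=[g,{}_kx_j]$. Each $n$ in this set satisfies $[s_j,nx_j]=[s_j,x_j]$, that is, centralizes $s_j$. So $C_G(s_j)$ is open. The abstract normal closure $M$ of $s_1,\dots,s_r$ is thus finitely generated and has open centralizer. If $x\in Nx_j$, then $[g,{}_lx]=[g,{}_lx_j]\in M$ for large $l$.

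(d)$\Rightarrow$(b)$\Rightarrow$(a). The subgroup $M$ is a countable right sink of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sub}]
(a) Let $\Gamma$ be the normal closure of $g_1,\dots,g_r\in\Sm(G)$, and let $G^*$ be as in Lemma~\ref{l-env}. By Proposition~\ref{p-fit}, there is a finite normal subgroup $M^*$ of $G^*$ such that all $g_iM^*$ lie in $F(G^*/M^*)$. By Theorem~\ref{t-nil}, any finitely many conjugates of these elements generate a nilpotent group. So we can take $M=\Gamma\cap M^*$. For $x\in G$ we have $[x,g_1]\in\Gamma$, so $M$ is a left Engel sink of $g_1$.

Suppose that the $g_i$ are right Engel in $G$. Then they are right Engel in $G^*$, and they lie in $F(G^*)$ by \eqref{e-hei} and Baer's theorem. In this case we can take $M=1$.

(b), (c) Let $g_1,g_2\in\Sm(G)$. By (a) and Theorem~\ref{t-one}(d), there is a countable normal subgroup $M$ modulo which $g_1,g_2$ are right Engel and have locally nilpotent normal closure. If $g_1,g_2$ are right Engel in $G$, we take $M=1$.

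We work in the abstract group $G/M$. Given $x$, the subgroup $A=\langle g_1,g_2\rangle^{\langle x\rangle}$ is generated by the elements $[g_i,{}_lx]$ and $[g_i,{}_lx^{-1}]$ with $l\geq0$. Only finitely many of these are non-trivial, so $A$ is nilpotent. A power of $x-1$ annihilates the generators $g_1,g_2$ of the $\mathbb Z\langle x\rangle$-module $A/A'$. So $x$ acts unipotently on $A/A'$, on its tensor powers, and hence on all lower central factors of $A$. Thus $[g_1g_2^{-1},{}_lx]$ is trivial in $G/M$ for large $l$.

This means that $M$ is a right sink of $g_1g_2^{-1}$. Hence both $\Sm(G)$ and the set of right Engel elements are subgroups, and they are clearly normal. The latter is locally nilpotent by the last paragraph of the proof of (a).
\end{proof}

The next proof uses some standard descriptive set theory; see \cite[9.9, 21.6, \S\,32]{kec}. The class of coanalytic subsets of compact metrizable spaces contains the Borel sets. It is closed under continuous inverse images and under universal quantification over a compact metrizable space. Coanalytic sets have the Baire property, so by Pettis's theorem a non-meagre coanalytic subgroup is open. Hence:
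\begin{itemize}
\item[(P)] \emph{if a compact metrizable group is a countable union of coanalytic subgroups, then one of them is open.}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t-comm}]
By Theorem~\ref{t-sub}(c), it suffices to find an open Engel subgroup.

First let $G$ be metrizable. Choose open normal subgroups $N_1\geq N_2\geq\cdots$ such that every open subgroup contains one of them. Let $R_{j,0}$ be the inverse image of the set of right Engel elements of the compact group $G/C_G(N_j)$, and put
$$
R_{j,i+1}=\{y\in G\mid[y,n]\in R_{j,i}\text{ for all } n\in N_j\}.
$$
By Theorem~\ref{t-sub}(c) and induction on $i$, these are normal subgroups. They are coanalytic by their definition, and $R_{j,i}\leq R_{j+1,i}$.

We claim that, for $0\leq i<k$, every commutator $[y_1,\dots,y_{k-i}]$ lies in $\bigcup_jR_{j,i}$. For $i=0$ this follows from Theorem~\ref{t-one}(d). Assume the claim for some $i<k-1$, and let $y=[y_1,\dots,y_{k-i-1}]$. The coanalytic subgroups $\{x\in G\mid[y,x]\in R_{j,i}\}$, $j=1,2,\dots$, form an ascending chain with union $G$. By (P) one of them is open. So the $j$th of them contains $N_j$ for large $j$, and then $y\in R_{j,i+1}$. The claim follows.

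Thus $G=\bigcup_jR_{j,k-1}$, and by (P) some $R_{j,k-1}$ is open. Let $x,y\in R_{j,k-1}\cap N_j$. Then $[y,{}_{k-1}x]\in R_{j,0}$. So $[y,{}_lx]\in C_G(N_j)$ for some $l$, and $[y,{}_{l+1}x]=1$. Hence $R_{j,k-1}\cap N_j$ is an open Engel subgroup.

Now let $G$ be arbitrary, and suppose that it has no open Engel subgroup. We construct closed normal subgroups $G=K_1\geq K_2\geq\cdots$ with metrizable quotients. Only countably many open subgroups contain $K_i$. In each of them choose $x,y$ such that $[y,{}_lx]\ne1$ for all $l$. By the Peter--Weyl theorem there is a closed normal subgroup $K_{i+1}\leq K_i$ with metrizable quotient that avoids these countably many commutators.

Put $K=\bigcap K_i$. By compactness, every open subgroup containing $K$ contains some $K_i$. So the metrizable group $G/K$ satisfies the hypothesis and has no open Engel subgroup. This contradicts the first case.
\end{proof}

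\begin{proof}[Proof of Theorem~\ref{t-main}]
By Theorem~\ref{t-sub}(b) we have $\Sm(G)=G$. By Theorem~\ref{t-comm} with $k=1$, there is an open normal locally nilpotent subgroup $U$. Let $\Gamma$ be the abstract normal closure of a transversal of $U$, and let $M$ be the finite normal subgroup given by Theorem~\ref{t-sub}(a). Then $G/M$ is the product of the normal locally nilpotent subgroups $UM/M$ and $\Gamma/M$. It is locally nilpotent by the Hirsch--Plotkin theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-meas}]
By the theorem of Pettis or that of Steinhaus and Weil, $XX^{-1}$ is a neighbourhood of $1$. So the subgroup $\Sm(G)$ is open, and Theorem~\ref{t-main} applies to it. An open subgroup of measure greater than $1/2$ is the whole group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aks} C. Acciarri, E. I. Khukhro, and P. Shumyatsky, Profinite groups with an automorphism whose fixed points are right Engel, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 3691--3703.

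\bibitem{dks} E. Detomi, B. Klopsch, and P. Shumyatsky, Strong conciseness in profinite groups, \emph{J. London Math. Soc. (2)} \textbf{102} (2020), 977--993.

\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{gr} K. W. Gruenberg, The Engel structure of linear groups, \emph{J. Algebra} \textbf{3} (1966), 291--303.

\bibitem{kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{ks-fl} E. I. Khukhro and P. Shumyatsky, Almost Engel compact groups, \emph{J. Algebra} \textbf{500} (2018), 439--456.

\bibitem{ks-fr} E. I. Khukhro and P. Shumyatsky, Compact groups all elements of which are almost right Engel, arXiv:1807.06452.

\bibitem{ks-cl} E. I. Khukhro and P. Shumyatsky, Compact groups with countable Engel sinks, \emph{Bull. Math. Sci.} \textbf{11} (2021), no.~3; arXiv:1908.11637.

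\bibitem{ks} E. I. Khukhro and P. Shumyatsky, Compact groups in which all elements have countable right Engel sinks, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{151} (2021), 1790--1814; arXiv:2004.11680.

\bibitem{ks-comm} E. I. Khukhro and P. Shumyatsky, Compact groups in which commutators have finite right Engel sinks, arXiv:2410.05840.

\bibitem{ks-26} E. I. Khukhro and P. Shumyatsky, On finite groups containing an element whose Engel sink is small, arXiv:2605.08607.

\bibitem{laz} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{26} (1965), 389--603.

\bibitem{ms} V. Machado and P. Shumyatsky, Profinite groups admitting automorphisms whose fixed points are Engel, arXiv:2612.00747.

\bibitem{med} Yu. Medvedev, On compact Engel groups, \emph{Israel J. Math.} \textbf{135} (2003), 147--156.

\bibitem{myc} J. Mycielski, Independent sets in topological algebras, \emph{Fund. Math.} \textbf{55} (1964), 139--147.

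\bibitem{nre} Normal right Engel subgroups of compact Hausdorff groups, \emph{J. Algebra} \textbf{418} (2014), 142--153.

\bibitem{rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{stt} P. Shumyatsky, A. Tortora, and M. Tota, Engel groups with an identity, arXiv:1805.12411.

\bibitem{wz} J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, \emph{J. Pure Appl. Algebra} \textbf{81} (1992), 103--109.

\bibitem{ze} E. Zelmanov, Lie algebras and torsion groups with identity, \emph{J. Comb. Algebra} \textbf{1} (2017), 289--340.

\end{thebibliography}
\end{document}
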